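# The inverted Vakhitov–Kolokolov criterion for gap solitons in optical lattices with inhomogeneous atomic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral stability of gap solitons in a repulsive Bose–Einstein condensate with an optical lattice and a Gaussian nonlinear impurity is studied without approximation. The inverted Vakhitov–Kolokolov criterion is proved to be necessary in every gap. For single-cell and ground-state solitons it is proved to be sufficient up to an explicit chemical potential, and stable solitons are shown to exist for a whole interval of atom numbers. Slightly above that chemical potential, a soliton is constructed which obeys the criterion and is unstable.

## 1. Introduction

A repulsive Bose–Einstein condensate (BEC) in an optical lattice (OL) can form localized states whose chemical potential $\mu$ lies in a gap of the linear spectrum. These gap solitons have been observed [1], and Feshbach resonances allow the interaction that supports them to be varied in space. For ordinary bright solitons, the Vakhitov–Kolokolov (VK) criterion decides stability from the slope of the atom number $N(\mu)$ [2, 3]. Its proof does not apply to gap solitons, because the bands below $\mu$ give the energy infinitely many negative directions.

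Sakaguchi and Malomed [4] proposed the inverted criterion $dN/d\mu>0$ on the basis of simulations and an averaging approximation. Sekh [5] considered an OL with a Gaussian nonlinear impurity. He estimated the slope with a Gaussian trial function and, assuming the criterion, inferred that gap solitons confined to one lattice cell are stable. Point impurities were studied in [6]. Pelinovsky, Sukhorukov and Kivshar [7] showed by formal asymptotics that a resonance between an internal mode and a band can cause oscillatory instability. Kizin, Zezyulin and Alfimov [8] found such instabilities numerically in the upper part of the first gap, and left stability lower in the gap as a conjecture.

Rigorous results cover existence [9, 10], real instabilities for piecewise constant coefficients [11], and stability in limiting regimes of discrete and Dirac models [12, 13]. We know of no earlier proof of the inverted criterion for the continuous lattice. Our object is to give one and to find where the criterion fails.

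We use the Gross–Pitaevskii equation of [5],

$$i\phi_\tau=H\phi+g|\phi|^2\phi,\qquad H=-\tfrac12\partial_s^2+V_0\cos(2k_Ls),\qquad g=\gamma_0+\gamma_1e^{-s^2/2w^2},\tag{1}$$

with $V_0\ne0$ and $\gamma_0,\gamma_1\ge0$ not both zero. A gap soliton is a solution $\phi=\psi(s)e^{-i\mu\tau}$ with $\mu$ in a gap of $H$ and $\psi\in H^2(\mathbb R)$ real and nonzero. Its atom number is $N=\|\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

We use the following standard facts [14, 15].

- The spectrum of $H$ begins with bands $[E_0,E_1]$ and $[E_2,E_3]$, and all gaps are open.
- The Bloch function $p$ at $E_1$ vanishes exactly at the lattice maxima. The one at $E_2$ vanishes exactly at the minima. Those at $E_2$ and $E_3$ are odd about each minimum.
- Off the spectrum, $R_E=(E-H)^{-1}$ has a continuous kernel. It is analytic in $E$ and decays exponentially in $|s-s'|$, locally uniformly in $E$.

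For $\mu$ in the first gap we write

$$\alpha=\mu-E_1,\qquad \beta=E_2-\mu,\qquad \Delta=E_1-E_0,\qquad \mu_*=\tfrac12(E_0+E_2).$$

The threshold $\mu_*$ lies in the gap whenever the gap is wider than the first band. For the lattice of [5], $V_0=-5$ and $k_L=1$, the tabulated Mathieu values [15] give

$$E_0\approx-2.9000,\quad E_1\approx-2.8950,\quad E_2\approx0.9291,\quad E_3\approx1.0497,\quad \mu_*\approx-0.9855.\tag{2}$$

In section 2 we prove that a negative slope always implies instability, and reduce stability for $\mu\le\mu_*$ to the positivity of one operator. In section 3 we prove that single-cell solitons have positive slope and are stable for $\mu\le\mu_*$. In section 4 we prove the criterion for ground states and construct stable solitons with prescribed $N$. In section 5 we show that $\mu_*$ cannot in general be raised by more than half the width of the second band. Section 6 concludes.

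## 2. Linear stability formulation

Put

$$W=g\psi^2,\qquad X=\sqrt{2g}\,\psi,\qquad K=H-\mu+W,\qquad L=K+X^2 .$$

The zeros of $\psi$ are isolated, so $X\neq0$ almost everywhere. Both $K$ and $L$ have the essential spectrum of $H-\mu$. Zero is a simple isolated eigenvalue of $K$, with eigenfunction $\psi$. We write $K^{-1}$ for the inverse on $\psi^\perp$, extended by $K^{-1}\psi=0$.

Substituting $\phi=(\psi+u+iv)e^{-i\mu\tau}$ in (1) and linearizing gives the spectral problem

$$Kv=\lambda u,\qquad Lu=-\lambda v.\tag{3}$$

We call $\psi$ *stable* if (3) has no spectrum with $\operatorname{Re}\lambda>0$. The operator in (3) is a relatively compact perturbation of a skew-adjoint one, so any such spectrum consists of eigenvalues.

With $f=Xu$, equation (3) gives $u=-K(K^2+\lambda^2)^{-1}Xf$ and $v=-\lambda(K^2+\lambda^2)^{-1}Xf$. Its solutions therefore correspond one to one to those of

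$$Q(\lambda^2)f=0,\qquad Q(z)=1+XK(K^2+z)^{-1}X .\tag{4}$$

The operator $Q(z)-1$ is compact. For $z>0$, $Q(z)$ is self-adjoint and norm continuous. It tends to $1$ as $z\to\infty$, and as $z\to0$ it tends to

$$Q_0=1+XK^{-1}X .$$

We call $\psi$ *nondegenerate* if $L$ is invertible. It then lies on a smooth branch with $L\partial_\mu\psi=\psi$, and the slope $N'=dN/d\mu=2\langle\psi,\partial_\mu\psi\rangle$ is defined. Let $e=X\psi$ and $\xi=X\partial_\mu\psi$. From $X\xi=\psi-K\partial_\mu\psi$ we obtain

$$\langle\xi,e\rangle=N,\qquad Q_0\xi=\frac{N'}{2N}\,e,\qquad \langle\xi,Q_0\xi\rangle=\frac{N'}2.\tag{5}$$

If $N'<0$, the bottom of the spectrum of $Q(z)$ is negative at $z=0$ and positive for large $z$. It vanishes at some $z>0$, and then $\lambda=\sqrt z$ is an unstable eigenvalue.

For the converse, suppose that

$$E_1<\mu\le\mu_*\quad\text{and}\quad K\text{ has no spectrum in }(0,\beta).\tag{6}$$

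Since $W\ge0$, we have $K\ge E_0-\mu\ge-\beta$. The spectrum of $K$ thus lies in $[-\beta,0]\cup[\beta,\infty)$, and on this set $k(k^2-\beta^2)\ge0$. We use this as a definitizing polynomial, a device from the theory of Krein spaces [16].

Let $T(z)=(z+\beta^2)Q(z)$, and let $\nu$ be the spectral measure of $K$ for the vector $Xf$. For $z\notin(-\infty,0]$,

$$\operatorname{Im}\langle f,T(z)f\rangle=\operatorname{Im}z\left[\|f\|^2+\int\frac{k(k^2-\beta^2)}{|k^2+z|^2}\,d\nu(k)\right].\tag{7}$$

The bracket is at least $\|f\|^2$. Hence (4) has no nonzero solution when $\lambda^2$ is not real, and oscillatory instabilities are excluded.

For $z>0$, the same bracket equals $\frac{d}{dz}\langle f,T(z)f\rangle$. The min–max values of $T(z)$ are therefore continuous and strictly increasing, and they are positive for large $z$. The essential spectrum $\{z+\beta^2\}$ stays positive. So each negative eigenvalue of $T(0)=\beta^2Q_0$ crosses zero exactly once, and there are no other crossings. We have proved the following.

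**Theorem 1.**

*(a) In any gap, a nondegenerate soliton with $N'<0$ has a real unstable eigenvalue.*

*(b) Under (6), all unstable eigenvalues are real. Their number, with geometric multiplicity, equals the number of negative eigenvalues of $Q_0$. In particular, $\psi$ is stable if and only if $Q_0\ge0$.*

## 3. Single-cell gap solitons

A *cell* is an interval between consecutive lattice maxima. We call a soliton in the first gap a *single-cell soliton* if, for some cell $I$,

$$\sup_{s\notin I}g\psi^2<\frac\alpha9,\qquad \frac1N\int_{s\notin I}\psi^2\,ds\le\frac{\alpha}{9(\mu-E_0)}.\tag{8}$$

This is a quantitative form of the notion of fundamental gap soliton in [5]. It assumes nothing about the profile inside $I$.

All operators in this section are real, so we work with real functions. We write $K[\cdot]$ for the quadratic form of $K$ on $H^1$, and introduce two subspaces of $H^1$.

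Let $\mathcal Y$ consist of the functions that vanish on $I$ and equal a multiple of $p$ on each other cell, with square-summable coefficients. By (8),

$$K[y]=-\alpha\|y\|^2+\int Wy^2<-\tfrac89\alpha\|y\|^2\qquad(0\ne y\in\mathcal Y).\tag{9}$$

Let $\mathcal Z$ consist of the functions that vanish at all lattice minima. Between consecutive minima the Bloch function at $E_2$ has no zero, so it is the Dirichlet ground state there. Hence

$$K[r]\ge\beta\|r\|^2\qquad(r\in\mathcal Z).\tag{10}$$

The values of an $H^1$ function at the minima are square summable, and $|p|$ takes the same nonzero value at every minimum. Thus $\mathcal Y+\mathcal Z$ is the hyperplane of functions vanishing at the centre of $I$.

Suppose that $y+r$, with $y\in H^1$ and $r\in\mathcal Z$, is an eigenfunction of $K$ with eigenvalue $k$. Testing the equation with $y-r$ gives

$$K[y]-k\|y\|^2=K[r]-k\|r\|^2.\tag{11}$$

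For $k=0$ and $y\in\mathcal Y$, this contradicts (9) and (10). So $\psi\notin\mathcal Y+\mathcal Z$, and

$$H^1=\mathcal Y+\mathbb R\psi+\mathcal Z .$$

Since $K\psi=0$, the form is nonpositive on $\mathcal Y+\mathbb R\psi$. Applying (11) with $y$ in this larger space excludes every $k\in(0,\beta)$. Thus $K$ has no spectrum in $(0,\beta)$.

Next we show that $Q_0$ is positive. Given $f\neq0$, decompose $v=K^{-1}Xf$ as $y+c\psi+r$ with $y\in\mathcal Y$ and $r\in\mathcal Z$. Put $\tilde y=y-\psi\langle\psi,y\rangle/N$. Then

$$0\le K[r]=K[v-y]=\langle Xf,K^{-1}Xf\rangle-2\langle f,X\tilde y\rangle+K[y],$$

and therefore

$$\langle f,Q_0f\rangle\ge\|f+X\tilde y\|^2-\|X\tilde y\|^2-K[y].\tag{12}$$

The stationary equation gives $\int W\psi^2=\langle\psi,(\mu-H)\psi\rangle\le(\mu-E_0)N$. Since $y$ vanishes on $I$, the two conditions in (8) yield

$$\|W^{1/2}\tilde y\|\le\|W^{1/2}y\|+\frac{|\langle\psi,y\rangle|}{N}\|W^{1/2}\psi\|\le\tfrac23\sqrt\alpha\,\|y\| .$$

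Hence $\|X\tilde y\|^2\le\frac89\alpha\|y\|^2$. By (9), the right side of (12) is positive if $y\ne0$. If $y=0$, it equals $\|f\|^2$. So $\langle f,Q_0f\rangle>0$.

Finally, if $Lu=0$, then $f=Xu$ satisfies $Xf=-Ku$ and $\langle f,Q_0f\rangle=\langle u,Lu\rangle=0$. This forces $u=0$, so $L$ is invertible. Equation (5) and Theorem 1 now give the following.

**Theorem 2.** *Every single-cell soliton is nondegenerate and has $dN/d\mu>0$. If $\mu\le\mu_*$, it is stable.*

The examples in [5] use the lattice (2) with $\mu=-2<\mu_*$, $\psi(0)=1$ and $g\le1.295$. For these values, (8) holds as soon as $\psi^2\le0.07$ outside the central cell and at most $11\%$ of the atoms lie outside it. We have not recomputed those profiles, but every solution with this degree of confinement is stable.

## 4. Variational formulation

We now construct stable solitons with no hypothesis on the profile. We vary the mean-field potential rather than the wave function. This follows Keller [17] and the version for eigenvalues in a gap developed for Dirac operators in [18]. Existence at fixed $\mu$ is classical [9, 10]. What is new is that the second variation is exactly $Q_0$.

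Let $\|U\|_g^2=\int U^2/g$. For $E_1<\mu<E_2$ define

$$D(\mu)=\inf\left\{\tfrac12\|U\|_g^2:\ U\ge0,\ \mu\text{ is an eigenvalue of }H+U\right\}.\tag{13}$$

**Bounds on $D$.** Let $b(U,\mu)$ be the top of the spectrum of the Hilbert–Schmidt operator $U^{1/2}R_\mu U^{1/2}$. By the Birman–Schwinger principle, $1/b$ is the least $t>0$ for which $\mu$ is an eigenvalue of $H+tU$. Hence

$$D=\frac1{2\Lambda^2},\qquad \Lambda(\mu)=\sup_{U\ge0,\ \|U\|_g=1}b(U,\mu).$$

Since $R_\mu$ is positive on the first band, its form is positive on some compactly supported function. Thus $\Lambda>0$. The kernel bounds give $|b(U,\mu)-b(U,\mu')|\le C|\mu-\mu'|\,\|U\|_g$ on compact parts of the gap, so $\Lambda$ is continuous.

Let $P$ project onto the first band, so that $R_\mu\le P/\alpha$. A normalized $u=Pu$ satisfies $\|u'\|^2\le2(E_1+|V_0|)$. The inequality $\int|u|^4\le3^{-1/2}\|u\|^3\|u'\|$ [19] then gives $\int U|u|^2\le\Gamma^{1/2}\|U\|_g$, with $\Gamma$ as below. Therefore

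$$D(\mu)\ge\frac{\alpha^2}{2\Gamma},\qquad \Gamma=(\gamma_0+\gamma_1)\sqrt{\tfrac23(E_1+|V_0|)}.\tag{14}$$

For every $E$ in the spectrum of $H$, the ratio $(\mu-E_0)/(\mu-E)$ is nonincreasing in $\mu$ across the gap. So $(\mu-E_0)\Lambda(\mu)$ is nonincreasing, and

$$D(\mu)/(\mu-E_0)^2\ \text{ is nondecreasing.}\tag{15}$$

In particular, $D$ is strictly increasing.

**Existence of a minimizer.** Take a minimizing sequence $U_n$, with eigenfunctions satisfying $\max|\varphi_n|=|\varphi_n(s_n)|=1$. We pass to subsequences as needed. If $|s_n|\to\infty$, translate by lattice periods to make $s_n$ bounded. The resulting weights $g_n$ converge locally uniformly to $g_\infty$, which is $g$ or $\gamma_0$. In both cases $g_\infty\le g$.

Write $U_n=g_n^{1/2}h_n$ with $h_n\rightharpoonup h$ in $L^2$, and put $U=g_\infty^{1/2}h\ge0$. Then $\frac12\|U\|_g^2\le\frac12\|h\|^2\le D(\mu)$. The eigenvalue equation bounds $\varphi_n''$ in $L^2_{\rm loc}$, so $\varphi_n\to\varphi\ne0$ locally uniformly, and $U_n\varphi_n\rightharpoonup U\varphi$ in $L^2$. The identity $\varphi_n=R_\mu(U_n\varphi_n)$ gives $\varphi=R_\mu(U\varphi)\in H^2$. Hence $U$ is a minimizer.

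For any minimizer, $H+U$ has no eigenvalue in $(\mu,E_2)$, because $D$ is strictly increasing.

**First and second variations.** Let $U$ be a minimizer, with real normalized eigenfunction $\varphi$. The simple eigenvalue $\mu$ continues analytically to nearby potentials:

$$E(U+\delta)=\mu+\int\delta\varphi^2-\langle\delta\varphi,(H+U-\mu)^{-1}\delta\varphi\rangle+O(\|\delta\|_g^3),$$

where the inverse is the reduced one. Define

$$\Phi(\tilde U)=N\,E(\tilde U)-\tfrac12\|\tilde U\|_g^2,$$

and choose $N=\|U\|_g^2/\int U\varphi^2$, so that $\Phi'(U)U=0$.

Suppose $U+t\delta\ge0$ for small $t\ge0$. The implicit function theorem gives a smooth $c(t)$ with $c(0)=1$ such that $U_t=c(t)(U+t\delta)$ has $E(U_t)=\mu$. Minimality gives $\Phi(U_t)\le\Phi(U)$, and so $\Phi'(U)\delta\le0$. For $\delta=Ng\varphi^2-U$ this reads $\|\delta\|_g^2\le0$. Thus $U=g\psi^2$, where $\psi=\sqrt N\varphi$ is a gap soliton.

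Every gap soliton supplies an admissible potential $g\psi^2$ in (13). The minimizers therefore correspond exactly to the solitons of least interaction energy $\frac12\int g\psi^4$ at the given $\mu$. We call these *ground states*.

Now $\Phi'(U)=0$, and for real $f$ the expansion of $E$ becomes

$$\Phi\big(U+\sqrt{2g}\,f\big)=\Phi(U)-\langle f,Q_0f\rangle+O(\|f\|^3).\tag{16}$$

Take $f$ bounded, with compact support avoiding the zeros of $\psi$. Such $f$ form a dense subspace, and $\delta=\sqrt{2g}f$ is an allowed variation. If also $\langle f,e\rangle=0$, then $c'(0)=0$, and (16) gives $\langle f,Q_0f\rangle\ge0$. By density, $Q_0\ge0$ on $e^\perp$.

For a nondegenerate ground state, (5) shows that $L^2$ is the direct sum of $e^\perp$ and the span of $\xi$, and that these two parts are $Q_0$-orthogonal. So $Q_0$ has one negative eigenvalue if $N'<0$, and none otherwise.

**Prescribed atom number.** We next let $\mu$ vary, in the spirit of the constrained problem for ordinary solitons [20]. A related use of ground-state levels to prescribe the norm in a gap, without stability, appears in [21]. Assume $\mu_*>E_1$, and define

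$$N_-=\inf_{E_1<\mu\le\mu_*}\frac{D(\mu)}{\mu-E_1},\qquad N_+=\frac{2D(\mu_*)}{\mu_*-E_0}.$$

Fix $N\in(N_-,N_+)$, and consider $N(\mu-E_1)-D(\mu)$ on $(E_1,\mu_*]$. This function is continuous and takes a positive value, while its upper limit at $E_1$ is at most zero. It therefore attains a maximum. By (15), for $\mu<\mu_*$,

$$D(\mu_*)-D(\mu)\ge N_+(\mu_*-\mu)-O\big((\mu_*-\mu)^2\big),$$

so every maximum point $\mu_N$ satisfies $\mu_N<\mu_*$.

Let $U$ minimize (13) at $\mu_N$, and form $\Phi$ with the prescribed $N$. For $\tilde U\ge0$ near $U$,

$$\Phi(\tilde U)\le N E(\tilde U)-D(E(\tilde U))\le N\mu_N-D(\mu_N)=\Phi(U).$$

The variations above now apply with $c\equiv1$ and with no constraint on $\langle f,e\rangle$. They give $U=g\psi^2$ with $\|\psi\|^2=N$, and $Q_0\ge0$. By Theorem 1(b), $\psi$ is stable.

Adding the maximality inequalities for $N_1<N_2$ gives $\mu_{N_1}\le\mu_{N_2}$. Equality is impossible, since one ground state would then have both atom numbers.

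It remains to bound $N_-$. If $E_2-E_1>3\Delta$, then $\mu=E_1+\Delta$ lies below $\mu_*$, and (15) at this point gives $N_-\le4\Delta N_+/(E_2-E_0)$.

If $\gamma_0>0$, take a normalized $u$ proportional to $\eta(\sqrt\alpha\,s)p(s)$, where $\eta$ is a smooth bump supported in $[-1,1]$. For small $\alpha$, direct computation gives $\langle u,(\mu-H)u\rangle\le\alpha$ and $\|(\mu-H)u\|^2\le C\alpha$. The elementary inequality

$$\frac1x\ge\frac2a-\frac{x+4x^2/\beta}{a^2}\qquad(0<a\le\beta;\ \ x>0\text{ or }x\le-\beta)$$

holds on the spectrum of $\mu-H$. With $a=C'\alpha$ and $C'$ large, it yields $\langle u,R_\mu u\rangle\ge1/a$. So some multiple, at most $a$, of the indicator of $|s|\le\alpha^{-1/2}$ is admissible in (13). Hence $D=O(\alpha^{3/2})$ and $N_-=0$.

Together with (14) and Theorem 1, this proves the following.

**Theorem 3.** *Ground states exist at every $\mu$ in the first gap. Suppose $E_2-E_1>\Delta$.*

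*(a) A nondegenerate ground state with $\mu\le\mu_*$ is stable if and only if $dN/d\mu\ge0$. Otherwise it has exactly one unstable eigenvalue, which is real.*

*(b) For every $N\in(N_-,N_+)$ there is a stable ground state with $N$ atoms. Its chemical potential $\mu_N<\mu_*$ increases strictly with $N$. No nondegeneracy is assumed.*

*(c) We have $N_+\ge(\mu_*-E_1)^2/[\Gamma(\mu_*-E_0)]$. If $\gamma_0>0$, then $N_-=0$. If $E_2-E_1>3\Delta$, then $N_-/N_+\le4\Delta/(E_2-E_0)<1$.*

For the lattice (2) and any $w$, these bounds give $N_+>1.6/(\gamma_0+\gamma_1)$ and $N_-/N_+<0.006$. In the first example of [5], where $\gamma_0=0.77$ and $\gamma_1=0.5$, a stable gap soliton thus exists for every $0<N\le1.25$.

## 5. Gap solitons on a narrow impurity

We now show that the criterion fails just above $\mu_*$. The mechanism is the resonance described formally in [7].

Let $\gamma_0=0$ and $V_0<0$, so that the impurity sits at a lattice minimum. Fix $\mu\in(E_1+2\Delta,E_2)$ and let $w\to0$. Multiplying $g$ by a positive constant and rescaling $\psi$ changes neither (3) nor the sign of $N'$. We may therefore take $g=\rho(s/w)/w$, with $\rho$ the standard normal density.

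**The Green function.** Let

$$G(E)=R_E(0,0)=\int\frac{d\sigma(E')}{E-E'},$$

where $\sigma\ge0$ is the local density of states. This function decreases strictly in each gap.

Let $u_1,u_2$ solve $Hu=Eu$ with $(u,u')=(1,0)$ and $(0,1)$ at $s=0$. By symmetry, the solution decaying at $+\infty$ is $Gu_1+u_2$. Thus $(G,1)$ is an eigenvector of the monodromy matrix over the period $d=\pi/k_L$. For an even potential $u_1(d)=u_2'(d)$, and so

$$G^2=\frac{u_2(d)}{u_1'(d)},\qquad u_2(d)\,u_1'(d)=u_1(d)^2-1.$$

The last expression is negative inside a band and has simple zeros at the edges of open gaps [14]. At $E_2$ and $E_3$ the Bloch function is odd, so the vanishing factor is $u_2(d)$. Three facts follow.

1. $G\to0$ at $E_2$. Hence $G>0$ in the first gap.
2. For small $\zeta$ with $\operatorname{Re}\zeta>0$, we have $G(E_3+\zeta^2)=-h(\zeta)$. Here $h$ is analytic near $0$ and real on the real axis, with $h(0)=0$ and $h'(0)>0$.
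3. $G$ continues analytically from the lower half-plane across $(E_0,E_1)$. There it takes values $i\kappa(E)$ with $\kappa(E)>0$.

**The soliton and its slope.** For $\Psi(x)=\psi(wx)$, the stationary equation reads

$$\Psi(x)=\int R_\mu(wx,wx')\,\Psi(x')^3\rho(x')\,dx'\qquad\text{in }L^4(\rho\,dx).\tag{17}$$

By dominated convergence, the kernel and its $\mu$-derivatives tend in $L^4(\rho\otimes\rho)$ to $G(\mu)$ and its derivatives. At $w=0$, the nonzero solutions are the constants $\pm G^{-1/2}$. The linearization there is $1-3\Pi$, where $\Pi$ is the $\rho$-average, and it is invertible. For small $w$ there is therefore a unique solution near $G^{-1/2}$. It is nondegenerate, and it is even by uniqueness.

Up to sign, this solution is the only ground state. Indeed, ground states are bounded in $L^4(\rho\,dx)$ by minimality, and they are bounded away from zero by (17). Equation (17) then forces them to approach $\pm G^{-1/2}$.

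Since $R_\mu^2=-\partial_\mu R_\mu$, the atom number $N=\|R_\mu(g\psi^3)\|^2$ tends to $-G'/G^3$, together with its $\mu$-derivative. Hence

$$N'\to(3G'^2-GG'')/G^4 .$$

Put $m_j=\int_{[E_0,E_1]}(\mu-E)^{-j}d\sigma$. Then

$$0<G\le m_1\le(\alpha+\Delta)m_2,\qquad -G'\ge m_2,\qquad G''\le2m_3\le 2m_2/\alpha .$$

It follows that $3G'^2-GG''\ge m_2^2(1-2\Delta/\alpha)>0$. So $N'>0$ for small $w$.

**The unstable mode.** Assume in addition that $E_r=2\mu-E_3$ lies in $(E_0,E_1)$. With $\lambda=-i\omega$ and $a_\pm=u\pm iv$, problem (3) becomes

$$a_\pm=R_{\mu\pm\omega}W(2a_\pm+a_\mp).\tag{18}$$

We seek odd solutions, so we work on $s>0$ with the Dirichlet kernel

$$R^D_E(s,s')=-2u_2(s_<)u_1(s_>)-\frac{2}{G(E)}u_2(s)u_2(s').$$

Here $s_<$ and $s_>$ are the smaller and the larger of $s,s'$.

Multiply the first term by $W^{1/2}$ on both sides, and let $B$ be the diagonal $2\times2$ matrix of the resulting operators at $E=\mu\pm\omega$. We have $W\le C\rho(s/w)/w$, $|u_1|\le Ce^{Cs}$ and $u_2=s+O(s^3e^{Cs})$. So $B$ is entire in $\omega$, with Hilbert–Schmidt norm $O(w)$ on bounded sets.

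Define

$$M=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad F=MW^{1/2}\begin{pmatrix}a_+\\a_-\end{pmatrix},\qquad G_\pm=G(\mu\pm\omega).$$

Let $q_\pm$ be the vector whose $\pm$ component is $W^{1/2}u_2$, taken at $E=\mu\pm\omega$, and whose other component is zero. With the bilinear pairing $(\cdot,\cdot)$ on the half-line, (18) is equivalent to

$$(M^{-1}-B)F=-2\sum_{j=\pm}G_j^{-1}q_j\,(q_j,F).$$

This rank-two equation has a nonzero solution exactly when

$$(G_++A_{++})(G_-+A_{--})=A_{+-}^2,\qquad A_{ij}=2\big(q_i,(M^{-1}-B)^{-1}q_j\big).\tag{19}$$

The matrix $A$ is symmetric, analytic in $\omega$, and real for real $\omega$. Uniformly for bounded $\omega$,

$$A=\varepsilon\,(M+O(w)),\qquad \varepsilon=\int_{\mathbb R}Ws^2\,ds=\frac{w^2}{G(\mu)}(1+o(1)).$$

Set $\mu+\omega=E_3+\zeta^2$, so that $\mu-\omega=E_r-\zeta^2$. With the continuations in facts 2 and 3, equation (19) becomes

$$h(\zeta)-A_{++}=-\frac{A_{+-}^2}{G_-+A_{--}}\tag{20}$$

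on a small fixed disc about $\zeta=0$. By Rouché's theorem it has exactly one root there, and $\zeta=2\varepsilon(1+o(1))/h'(0)$.

The left side of (20) is real for real $\zeta$, and its derivative is $h'(0)+o(1)$ for $\zeta=O(\varepsilon)$. Its imaginary part at the root is therefore $(h'(0)+o(1))\operatorname{Im}\zeta$. The right side equals $i\varepsilon^2(1+o(1))/\kappa(E_r)$. Consequently $\operatorname{Re}\zeta>0$, $\operatorname{Im}\zeta>0$, and

$$\operatorname{Re}\lambda=\operatorname{Im}\zeta^2=\frac{4\,w^6}{\kappa(E_r)\,h'(0)^2\,G(\mu)^3}\,(1+o(1))>0.\tag{21}$$

At this root, $\mu+\omega$ lies in the upper half-plane and $\mu-\omega$ in the lower one. Both continuations therefore agree with the true resolvents, and (18) has a nonzero solution in $H^2$. We have proved the following.

**Theorem 4.** *Let $\gamma_0=0$, $V_0<0$ and $E_1+2\Delta<\mu<E_2$. For small $w$, the ground state is unique up to sign, even and nondegenerate, and it has $dN/d\mu>0$. It is stable if $\mu\le\mu_*$. If instead*

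$$\tfrac12(E_0+E_3)<\mu<\tfrac12(E_1+E_3),\tag{22}$$

*it has an oscillatory instability with growth rate (21) and frequency $E_3-\mu+o(1)$.*

For the lattice (2), the window (22) is approximately $-0.9251<\mu<-0.9227$. It begins only $1.6\%$ of the gap width above $\mu_*$.

As $V_0\to-\infty$ the widths of the first two bands tend to zero, while $E_2-E_1$ and $E_0+|V_0|$ grow like $|V_0|^{1/2}$ [15]. The window then approaches $\mu_*$, so the threshold in Theorem 3(a) is asymptotically sharp.

The same holds for Theorem 2. Take a smooth cutoff $\theta$ that vanishes near $s=0$ and equals $1$ outside the central cell. Then

$$(\mu-H)(\theta\psi)=\theta W\psi+\theta'\psi'+\tfrac12\theta''\psi .$$

Here $\theta W\to0$ uniformly as $w\to0$, and $\|\psi'\|^2\le2(\mu+|V_0|)N$. In the window, $\|R_\mu\|=O(|V_0|^{-1/2})$. Hence $\|\theta\psi\|^2/N=O(|V_0|^{-1/2})$ for small $w$, and in a deep lattice the unstable solitons satisfy (8).

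## 6. Conclusion

We have determined when the inverted VK criterion, assumed in [5], is valid for equation (1). A negative slope implies instability in every gap. For $\mu\le(E_0+E_2)/2$, single-cell solitons are always stable, and nondegenerate ground states are stable exactly when their slope is nonnegative. Stable solitons exist there for a whole interval of atom numbers.

These statements need no small parameter. They include the homogeneous case $\gamma_1=0$, where they prove the stability conjectured in [8] for single-cell solitons in this part of the gap. Slightly above the threshold, a narrow impurity supports a ground state that has positive slope and is unstable, so the criterion cannot be used throughout the gap.

All our stability statements are spectral. We have not addressed nonlinear stability or the bright-soliton dynamics also studied in [5]. The behaviour in the thin interval between $(E_0+E_2)/2$ and $(E_0+E_3)/2$ remains undecided.
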